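\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Col}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}{Notation}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\newcommand{\Pl}{\varphi_{\mathrm{Pl}}}
\newcommand{\Hh}{\mathcal H}
\renewcommand{\labelenumi}{\arabic{enumi})}

\title{Non-ergodicity of the Martin boundary\\ of a typical differential poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Bochkov and Evtushevsky \cite{BE} and Evtushevsky \cite{E2} proved the conjecture of Goodman and Kerov \cite{GK} that every measure in the Martin boundary of the Young--Fibonacci graph is ergodic. For the Plancherel measure this had been shown by Gnedin and Kerov \cite{GnK}. The whole Martin boundary is also ergodic for the Young graph \cite{Th,VK} and for the $r$-differential Fibonacci graphs \cite{E3}. All these graphs are differential posets. We show that ergodicity does not follow from the axioms of this class. It fails already for $r=1$, and for every $r\ge1$ it fails for a typical poset.

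Recall that a graded poset with a least element and finite levels is \emph{$r$-differential} \cite{St,Fo} if it has two properties:
\begin{enumerate}
\item[(D1)] two distinct vertices of the same rank have as many common upper covers as common lower covers;
\item[(D2)] a vertex with $k$ lower covers has $k+r$ upper covers.
\end{enumerate}
Goodman and Kerov constructed a flow $C_\tau$, $\tau\in[0,1]$, on the central measures of any differential poset. It joins each measure to the Plancherel measure. On the Young--Fibonacci graph its trajectories are the families $\mu_{w,\beta}$, $0<\beta\le1$, studied in \cite{E2}, and they consist of ergodic measures. We prove the following for every $r\ge 1$.
\begin{enumerate}
\item There is an explicit $r$-differential poset whose Martin boundary contains the whole segment between the Plancherel measure and the measure concentrated on a single path.
\item For a typical $r$-differential poset, in the sense of Baire category, the Martin boundary contains the closed convex hull of the trajectory of \emph{every} ergodic measure. In particular, it contains a copy of the simplex of all probability measures on $[0,1]$, and every ergodic measure is a limit of non-ergodic boundary points.
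\end{enumerate}
Such posets can be chosen to coincide with the Young graph, or with the Young--Fibonacci graph, up to any given rank.

Non-ergodic Martin points are known for other graded graphs; see \cite{V,VM}. The difficulty here is that the axioms leave very little freedom when $r=1$. The standard way to continue a differential poset is Wagner's reflection \cite[\S6]{St}, which by itself generates the Young--Fibonacci graph. Different continuations of one poset are studied in \cite{SZ}, and a diagonal argument over continuations appears in \cite{DDSWY}. We introduce a continuation that replaces the reflection on a large set of vertices, which we call a \emph{collar}. Inside a collar the poset looks like the product of a chain and the Fibonacci poset. A random path to a vertex of the collar either avoids its edge or follows the edge for a long time. For suitable vertices both behaviours have probability bounded away from zero, and they lead to different limit measures.

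The key statements are Theorem \ref{t1}, which is result 1), and Theorem \ref{t2}, which realizes an arbitrary average of the flow inside a finite extension of any poset. Result 2) is deduced from Theorem \ref{t2} in Theorem \ref{t3} and Corollary \ref{c1}.

\section{Preparation for the proof}

The integer $r\ge1$ is fixed throughout.

\begin{Not}
For a graded poset $P$ we write $|x|$ for the rank of $x$ and $P_n$ for the set of vertices of rank $n$. We write $x\nearrow y$ if $y$ covers $x$. Let $d(x,y)$ be the number of paths (saturated chains) from $x$ to $y$, and let $d(y)$ be the number of paths from the least element to $y$. The Martin kernel is
$$K(x,y):=\frac{d(x,y)}{d(y)}.$$
\end{Not}

\begin{Def}
An $r$-differential poset \emph{of height $n$} is a finite graded poset $P_0\cup\dots\cup P_n$ with a least element, in which (D1) and (D2) hold in all ranks less than $n$. An \emph{extension} of it is an $r$-differential poset, of finite or infinite height, with the same levels $P_0,\dots,P_n$.

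A vertex is a \emph{reflection} of $x$ if its lower covers are exactly the upper covers of $x$. It is a \emph{leaf over $x$} if $x$ is its only lower cover.
\end{Def}

\begin{Def}
Let $P$ be an infinite $r$-differential poset. Denote by $\Hh$ the compact convex set of functions $\varphi\ge0$ on $P$ that equal $1$ at the least element and satisfy
$$\varphi(x)=\sum_{y:\,x\nearrow y}\varphi(y).$$
We identify $\varphi\in\Hh$ with the central measure on infinite paths that gives mass $\varphi(y)$ to each initial segment ending at $y$. The \emph{Martin boundary} $\partial P\subseteq\Hh$ is the set of pointwise limits of sequences $K(\cdot,y_n)$ with $|y_n|\to\infty$.
\end{Def}

\begin{Rem}\label{standard}
We use the following standard facts (see \cite{VK}, \cite[\S3]{GK}, \cite{V}). The set $\partial P$ is closed. The ergodic measures are exactly the extreme points of $\Hh$. If $\varphi$ is ergodic, then $K(\cdot,y_n)\to\varphi$ for $\varphi$-almost every path $(y_n)$. Hence $\partial P$ contains the closure of the set of ergodic measures.
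\end{Rem}

\begin{Not}
Give $\mathbb R^{P_n}$ the standard inner product. Let $U$ send a vertex to the sum of its upper covers, and let $D=U^*$. Axioms (D1) and (D2) say that $DU-UD=rI$. Put
$$\mathcal N_s:=\{v\in\mathbb R^{P_s}:\ Dv=0\}.$$
For $v\in\mathcal N_s$, $|y|\ge s$ and $\varphi\in\Hh$ put
$$p_v(y):=\sum_{x\in P_s}v(x)K(x,y)=\frac{(U^{|y|-s}v)(y)}{d(y)},\qquad
p_v(\varphi):=\sum_{x\in P_s}v(x)\varphi(x).$$
\end{Not}

\begin{Prop}\label{basic}
\leavevmode
\begin{enumerate}
\item Let $|y_n|\to\infty$. Then $K(\cdot,y_n)\to\varphi$ if and only if $p_v(y_n)\to p_v(\varphi)$ for all $s$ and all $v\in\mathcal N_s$. The same criterion holds for convergence in $\Hh$.
\item If $v\in\mathcal N_s$ and $|y|>s$, then $\displaystyle p_v(y)=\sum_{x\nearrow y}\frac{d(x)}{d(y)}\,p_v(x)$.
\item If $|x|=n$, then $\displaystyle\sum_{y:\,x\nearrow y}d(y)=r(n+1)d(x)$.
\item If $|x|=n\ge s$, $v\in\mathcal N_s$ and $\bar x$ is a reflection of $x$, then
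$$d(\bar x)=r(n+1)d(x),\qquad p_v(\bar x)=\Bigl(1-\frac{s}{n+1}\Bigr)p_v(x).$$
\end{enumerate}
\end{Prop}

\begin{proof}
Since $D=U^*$, we have $\mathbb R^{P_k}=\mathcal N_k\oplus U\mathbb R^{P_{k-1}}$. So the vectors $U^{k-s}v$ with $s\le k$ and $v\in\mathcal N_s$ span $\mathbb R^{P_k}$. The pairing of $U^{k-s}v$ with $\varphi$ is $p_v(\varphi)$, and its pairing with $K(\cdot,y)$ is $p_v(y)$ when $|y|\ge k$. This proves 1).

Put $f_n=U^{n-s}v$. Part 2) is the identity $f_{n+1}=Uf_n$. The relation $DU^k=U^kD+rkU^{k-1}$ gives
$$Df_{n+1}=r(n+1-s)f_n .$$
For $s=0$ this is 3). Finally $f_{n+2}(\bar x)=(Df_{n+1})(x)$, which gives 4).
\end{proof}

\begin{Def}[\cite{GK}, Proposition 4.4, for $r=1$]
For $\varphi\in\Hh$ and $\tau\in[0,1]$ define $C_\tau\varphi$ by
\begin{equation}\label{flow}
(C_\tau\varphi)|_{P_n}:=\sum_{k=0}^n\frac{\tau^k}{(n-k)!}\Bigl(\frac{1-\tau}{r}\Bigr)^{n-k}U^{n-k}(\varphi|_{P_k}).
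\end{equation}
In particular, $C_1\varphi=\varphi$, and $C_0\varphi$ is the Plancherel measure $\Pl(x)=d(x)/(r^{|x|}|x|!)$. For a probability measure $\nu$ on $[0,1]$ put
$$C_\nu\varphi:=\int C_\tau\varphi\,d\nu(\tau),\qquad m_s(\nu):=\int\tau^s\,d\nu(\tau).$$
\end{Def}

\begin{Prop}\label{moments}
We have $C_\nu\varphi\in\Hh$, and $C_\nu\varphi$ depends continuously on $(\nu,\varphi)$. For $v\in\mathcal N_s$,
$$p_v(C_\nu\varphi)=m_s(\nu)\,p_v(\varphi).$$
\end{Prop}

\begin{proof}
Apply $D$ to \eqref{flow} at level $n+1$, using $DU^k=U^kD+rkU^{k-1}$ and $D(\varphi|_{P_k})=\varphi|_{P_{k-1}}$. The result is $\tau+(1-\tau)$ times \eqref{flow} at level $n$. So $C_\tau\varphi\in\Hh$. Continuity is clear from \eqref{flow}. At level $n=s$, all terms of \eqref{flow} with $k<s$ are orthogonal to $v$, which gives the formula.
\end{proof}

\begin{Def}
A vertex is a \emph{tip} if it is a leaf over a vertex that has exactly one lower cover.
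\end{Def}

\begin{Prop}\label{tips}
Let $y$ be a tip.
\begin{enumerate}
\item If $|y|$ is less than the height of $P$, there is a leaf over $y$, and it is again a tip.
\item If $P$ is infinite, there is an ergodic $\varphi_y\in\Hh$ with $p_v(\varphi_y)=p_v(y)$ for all $v\in\mathcal N_s$, $s\le|y|$. For every $s\ge|y|$ it is nonzero at exactly one vertex of $P_s$, and this vertex is a tip.
\end{enumerate}
\end{Prop}

\begin{proof}
The lower cover of $y$ has $r+1$ upper covers. So exactly $r$ other vertices share a lower cover with $y$. By (D1), at most $r$ of the $r+1$ upper covers of $y$ cover anything besides $y$. This proves 1).

Iterating 1), we get an infinite chain of leaves above $y$. Let $\varphi_y$ be the uniform measure on the $d(y)$ paths that reach $y$ and then follow this chain. It is central. It is ergodic because all these paths eventually coincide. On the levels up to $|y|$ it equals $K(\cdot,y)$.
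\end{proof}

\section{Collars}

\begin{Not}
Let $Q$ be the $r$-differential Fibonacci poset \cite[\S5]{St}. Its vertices are words. We have $Q_{-1}=\varnothing$, the level $Q_0$ consists of the empty word $\emptyset$, and
$$Q_{m+1}=\{2y:\ y\in Q_{m-1}\}\cup\{1_iq:\ q\in Q_m,\ 1\le i\le r\}.$$
Here $2y$ is a reflection of $y$ and $1_iq$ is a leaf over $q$. For $r=1$ this is the Young--Fibonacci graph. We write $1$ for the letter $1_1$, and $1^j$ for the word made of $j$ such letters.
\end{Not}

\begin{Def}
Let $P$ be an $r$-differential poset of height $n$. A \emph{collar of depth $m\ge 0$} in $P$ consists of distinct vertices
$$(q;n)\in P_n\quad(q\in Q,\ |q|\le m),\qquad (q;n-1)\in P_{n-1}\quad(q\in Q,\ |q|<m),$$
such that for every $q$ with $|q|<m$:
\begin{enumerate}
\item[(C1)] the upper covers of $(q;n-1)$ are exactly $(q;n)$ and the vertices $(q';n)$ with $q\nearrow q'$;
\item[(C2)] all lower covers of $(q;n)$ belong to the collar.
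\end{enumerate}
For $|q|=m$, the lower covers of $(q;n)$ outside the collar are called \emph{extra}. The collar is \emph{regular} if each such $(q;n)$ has exactly one extra lower cover, and these covers are distinct.
\end{Def}

\begin{Def}\label{step}
Given a collar of depth $m$ in a poset $P$ of height $n$, a \emph{step} adds the level $P_{n+1}$ consisting of the following vertices:
\begin{enumerate}
\item[(a)] for each $q$ with $|q|\le m$, a vertex $(q;n+1)$ that covers $(q;n)$ and all $(x;n)$ with $x\nearrow q$;
\item[(b)] for each $y\in Q_{m-1}$, a vertex that covers all $(q;n)$ with $y\nearrow q$;
\item[(c)] a reflection of each vertex of $P_{n-1}$ outside the collar;
\item[(d)] $r$ leaves over each vertex of $P_n$ outside the collar, and $r-1$ leaves over each $(q;n)$ with $|q|=m$.
\end{enumerate}
\end{Def}

\begin{Rem}
Any single vertex of $P_n$ is a collar of depth $0$. The corresponding step is Wagner's reflection: it adds a reflection of every vertex of $P_{n-1}$ and $r$ leaves over every vertex of $P_n$. We call it a \emph{plain step}.
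\end{Rem}

\begin{Lemma}\label{collar}
\leavevmode
\begin{enumerate}
\item A step produces an $r$-differential poset of height $n+1$.
\item The vertices $(q;n+1)$ with $|q|\le m$ and $(q;n)$ with $|q|<m$ form a regular collar of depth $m$ in it. For $|q|=m$, the extra lower cover of $(q;n+1)$ is $(q;n)$.
\item If the original collar is regular, the new collar is contained in a collar of depth $m+1$. In it, for $|q|=m$, the vertex $(1q;n+1)$ is the reflection of the extra lower cover of $(q;n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1) We first check (D2) on $P_n$. Let $q$ have $k$ lower covers in $Q$.
\begin{itemize}
\item If $|q|<m$, then $(q;n)$ has $k+1$ lower covers. It is covered by $1+(k+r)$ vertices of type (a) and, by (C2), by nothing else.
\item If $|q|=m$ and $(q;n)$ has $e$ extra lower covers, then it has $k+e$ lower covers. It is covered by one vertex of type (a), $k$ of type (b), $e$ of type (c) and $r-1$ of type (d).
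\item If a vertex of $P_n$ is outside the collar, then by (C1) so are all its lower covers. It is covered by their reflections and by $r$ leaves.
\end{itemize}

Now we check (D1) for two distinct vertices of $P_n$. Their common lower covers outside the collar correspond bijectively to their common upper covers of type (c). It remains to compare their common lower covers in the collar with their common upper covers of types (a) and (b). There are none of either kind unless the two vertices have the form $(q;n)$ and $(q';n)$. Assume $|q|\le|q'|$.
\begin{itemize}
\item If $q\nearrow q'$, there is one of each kind, namely $(q;n-1)$ and $(q';n+1)$.
\item If $|q|=|q'|$, the common lower covers in the collar correspond to the common lower covers of $q$ and $q'$ in $Q$. When $|q|=m$, so do the common upper covers, which have type (b). When $|q|<m$, the common upper covers have type (a) and correspond to the common upper covers of $q$ and $q'$ in $Q$. The two numbers agree by (D1) for $Q$.
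\item In all other cases there are none of either kind.
\end{itemize}

2) We have just seen that for $|q|<m$ the vertex $(q;n)$ is covered only by vertices of type (a). These are $(q;n+1)$ and the $(q';n+1)$ with $q\nearrow q'$. This is (C1). The remaining assertions are read off from (a).

3) Give names to some of the new vertices. For $y\in Q_{m-1}$, call the vertex of type (b) $(2y;n+1)$. For $q\in Q_m$, call the reflection of the extra lower cover of $(q;n)$ $(1_1q;n+1)$, and call the leaves over $(q;n)$ $(1_iq;n+1)$, $2\le i\le r$. By regularity these vertices are distinct.

The upper covers of $q\in Q_m$ in $Q$ are the words $2y$ with $y\nearrow q$ and the words $1_iq$. So the list of upper covers of $(q;n)$ found in 1) is exactly (C1) for $|q|=m$. Condition (C2) for $|q|\le m$ follows from (a).
\end{proof}

\begin{Def}
After each step we continue with the new collar from Lemma \ref{collar}, part 2). When part 3) applies, we may continue with the collar of depth $m+1$ instead. We then say that we \emph{raise the depth}.
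\end{Def}

\begin{Rem}\label{raise}
Starting from any collar of depth $m$ at height $n$, we can make two steps and then raise the depth. By Lemma \ref{collar}, the vertex $(1^{m+1};n+2)$ is then a reflection of $(1^m;n)$.
\end{Rem}

\begin{Def}
The poset $F_r$ is obtained from a single vertex, regarded as a collar of depth $0$, by making infinitely many steps and raising the depth after every second step.
\end{Def}

\begin{Ex}
The levels of $F_1$ have sizes $1,1,2,3,5,7,11,16,\dots$. Up to rank $5$ this poset is the Young graph. There $(\emptyset;n)$ is the one-row diagram, $(1;2)$ is the diagram $(1,1)$, and $(11;4)$ is the diagram $(2,1,1)$.
\end{Ex}

We will only need to count paths through the vertices $(1^i;n)$.

\begin{Not}\label{array}
Suppose that a collar of depth $m$ at height $N$ has been obtained from a collar $\{z\}$ of depth $0$ by steps and raisings of the depth. Let $M\ge m$. Make $2M$ steps, raising the depth after every second one, and then continue to make steps. Put
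$$[t,j]:=(1^{m+j};N+t+j),\qquad y_j:=[\,|j|,j\,]\qquad(-m\le j\le M,\ t\ge|j|).$$
Thus $y_{-m},\dots,y_0$ have rank $N$. For $j\ge1$, the vertex $y_j$ has rank $N+2j$ and is the first vertex that carries the word $1^{m+j}$.
\end{Not}

\begin{Prop}\label{grid}
\leavevmode
\begin{enumerate}
\item If $t>|j|$, the lower covers of $[t,j]$ are exactly $[t-1,j]$ and, when $j>-m$, also $[t,j-1]$.
\item For $0\le j<M$ the vertex $y_{j+1}$ is a reflection of $y_j$. In particular, $d(y_{j+1})=r(N+2j+1)d(y_j)$.
\item We have $d(y_{-m})\le d(y_0)$, and $d(y_{j+1})\le rN\,d(y_j)$ for $-m\le j<0$.
\end{enumerate}
\end{Prop}

\begin{proof}
If $t>|j|$, the word $1^{m+j}$ was already in the collar one level earlier. So $[t,j]$ has type (a). The only lower cover of $1^i$ in $Q$ is $1^{i-1}$, and 1) follows. Part 2) is Remark \ref{raise} together with Proposition \ref{basic}.

The vertex $y_{-m}=(\emptyset;N)$ is joined to $z$ by a chain of leaves, and $y_0\ge z$. So $d(y_{-m})=d(z)\le d(y_0)$. For $j<0$, condition (C1) shows that both $y_j$ and $y_{j+1}$ cover $x=(1^{m+j};N-1)$. By Proposition \ref{basic}, $d(y_{j+1})\le rN\,d(x)\le rN\,d(y_j)$.
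\end{proof}

\begin{Not}
Let $T>M$. Choose a path from the least element to $[T,M]$ uniformly at random. By Proposition \ref{grid} it meets the set $\{y_j\}$. Let $y_J$ be its last vertex in this set. Let $b_j$ be the number of paths from $y_j$ to $[T,M]$ that meet this set only at their starting point, and put
$$w_j:=b_j\,d(y_j).$$
\end{Not}

\begin{Rem}\label{cond}
The probability $\mathbb P(J=j)$ is proportional to $w_j$. Given $J=j$, the parts of the path below and above $y_j$ are independent and uniform. In particular, for $v\in\mathcal N_s$ with $s\le N$,
$$p_v([T,M])=\mathbb E\,p_v(y_J).$$
\end{Rem}

\begin{Prop}\label{ballot}
Let $T\ge10M$. Uniformly in $j$,
$$\frac{b_{j+1}}{b_j}=\Bigl(1+O\Bigl(\frac MT\Bigr)\Bigr)\frac{M-j}{T}\qquad(-m\le j<M).$$
Replacing $T$ by $T+1$ multiplies every $b_j$ by $1+O(M/T)$.
\end{Prop}

\begin{proof}
By Proposition \ref{grid} we are counting lattice paths with unit steps in the $(t,j)$-plane. By the reflection principle, the number of paths from $(t,j)$ with $t>j$ to $(T,M)$ that avoid the diagonal is
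\begin{equation}\label{refl}
\binom{T+M-t-j}{M-j}-\binom{T+M-t-j}{M-t}.
\end{equation}
For $j<0$, the number $b_j$ is \eqref{refl} with $t=-j$. For $j\ge0$ the first step is forced, and $b_j$ is \eqref{refl} with $t=j+1$. In both cases
$$b_j=\Bigl(1+O\Bigl(\frac MT\Bigr)\Bigr)\binom{T+M-2\max(j,0)}{M-j}.$$
Both assertions follow, since $M-j\le2M$.
\end{proof}

\section{Proof of the first key theorem}

\begin{Not}
In $F_r$, let $\varphi_0$ be the function equal to $1$ at the vertices $(\emptyset;n)$, $n\ge0$, and to $0$ elsewhere. These vertices form a chain of leaves. So $\varphi_0$ is the central measure concentrated on this one path.
\end{Not}

\begin{theorem}\label{t1}
For every $r\ge1$ and every $\lambda\in[0,1]$, the measure
$$\lambda\varphi_0+(1-\lambda)\Pl$$
belongs to the Martin boundary of the $r$-differential poset $F_r$. For $0<\lambda<1$ it is not ergodic.
\end{theorem}

The proof rests on the fact that the distribution of $J$ can have two separated peaks with prescribed masses. We prove this in the generality needed for the next section.

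\begin{Not}\label{const}
Let $\tau\in[0,1)$. Define $u_*\in(0,1)$ and $a\ge0$ by
\begin{equation}\label{ustar}
-\frac{\log(1-u_*)}{u_*}=2+\frac{2\tau^2\log\tau}{1-\tau^2},\qquad a:=\frac{2u_*\tau^2}{1-\tau^2},
\end{equation}
where $0^2\log0:=0$. In the first equation the right side lies in $(1,2]$, and the left side increases from $1$ to $\infty$ on $(0,1)$. So $u_*$ exists and is unique. Note that
\begin{equation}\label{tau}
\frac{a}{a+2u_*}=\tau^2 .
\end{equation}
For $0<u\le1$ put
$$g(u):=(a+2u)(1-u),\qquad G(u):=\frac1u\int_0^u\log g(x)\,dx,\qquad c_*:=e^{G(u_*)}.$$
\end{Not}

\begin{Prop}\label{max}
The point $u_*$ is the only maximum point of $G$ on $(0,1]$, and $c_*>a$.
\end{Prop}

\begin{proof}
The function $\log g$ is strictly concave. Hence so is $G(u)=\int_0^1\log g(ux)\,dx$. Integration by parts gives
$$u^2G'(u)=\int_0^u\frac{x\,g'(x)}{g(x)}\,dx=2u+\log(1-u)-\frac a2\log\Bigl(1+\frac{2u}{a}\Bigr),$$
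where the last term is $0$ if $a=0$. By \eqref{ustar} and \eqref{tau}, this vanishes at $u_*$. So $u_*$ is the only maximum point, and $G(u_*)>G(0+)=\log a$.
\end{proof}

\begin{Lemma}\label{peaks}
Fix $\tau\in[0,1)$ and $\lambda\in(0,1)$. In the setting of Notation \ref{array}, let
$$M\to\infty,\qquad N=aM+O(1),\qquad m=O(\sqrt M).$$
Then one can choose $T=(c_*+o(1))\,rM^2$ so that, for any $L\to\infty$ with $L=o(M)$ and any sufficiently small $\varepsilon>0$,
$$\mathbb P(J+m\le L)\to\lambda,\qquad \mathbb P\bigl(|J/M-u_*|\le\varepsilon\bigr)\to1-\lambda .$$
\end{Lemma}

\begin{proof}
Fix $\eta_0>0$ with $c_*-\eta_0>a$. Write $T=c\,rM^2$, and consider only $T$ with $|c-c_*|\le\eta_0$. All estimates below are uniform in such $c$.

\smallskip
$1^\circ$ \emph{The weights.} By Propositions \ref{grid} and \ref{ballot},
\begin{equation}\label{ratio}
\frac{w_{j+1}}{w_j}=\Bigl(1+O\Bigl(\frac1M\Bigr)\Bigr)\frac{(N+2j+1)(M-j)}{cM^2}\qquad(0\le j<M),
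\end{equation}
and $w_{j+1}/w_j\le(a+o(1))/c$ for $-m\le j<0$. Since $a<c_*-\eta_0$, there are constants $\kappa<1$ and $\varepsilon_0\in(0,u_*/2)$ such that for large $M$
\begin{equation}\label{geom}
w_{j+1}\le\kappa\,w_j\qquad(-m\le j\le\varepsilon_0M).
\end{equation}
On the other hand, $d(y_0)\ge d(y_{-m})$, and $b_{j+1}\ge b_j/T$ for $j<0$. Therefore
\begin{equation}\label{neg}
w_j\le w_{-m}\le T^mw_0=e^{o(M)}w_0\qquad(-m\le j\le0).
\end{equation}

Now take logarithms in \eqref{ratio} and sum. The functions $\log(a+2u)$ and $\log(1-u)$ are monotone and integrable, so the sums may be replaced by integrals. Uniformly in $0\le j\le M$,
\begin{equation}\label{ld}
\frac1M\log\frac{w_j}{w_0}=\Phi_c\Bigl(\frac jM\Bigr)+o(1),\qquad \Phi_c(u):=\int_0^u\log\frac{g(x)}{c}\,dx .
\end{equation}
Here $\Phi_c(u)=u(G(u)-\log c)$. By Proposition \ref{max},
\begin{equation}\label{phi}
\Phi_c(u)\le u\log(c_*/c),\quad\text{with equality only for }u=0\text{ and }u=u_* .
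\end{equation}

\smallskip
$2^\circ$ \emph{The choice of $T$.} Put $\theta(T):=\mathbb P(J>u_*M/2)$, and fix $\eta\in(0,\eta_0)$.

Let $c=c_*+\eta+o(1)$. By \eqref{ld} and \eqref{phi}, all ratios $w_j/w_0$ with $j>u_*M/2$ are exponentially small in $M$. So $\theta\to0$.

Let $c=c_*-\eta+o(1)$, and put $\delta:=u_*\log\bigl(c_*/(c_*-\eta)\bigr)>0$. Then $w_j=e^{(\delta+o(1))M}w_0$ for $j=\lfloor u_*M\rfloor$. By \eqref{neg}--\eqref{phi}, $w_j\le e^{(\delta/2+o(1))M}w_0$ for all $j\le u_*M/2$. So $\theta\to1$.

By Proposition \ref{ballot}, $\theta(T+1)-\theta(T)=O(1/M)$. So for large $M$ some $T$ between these two values satisfies $\theta(T)=1-\lambda+O(1/M)$. Letting $\eta$ tend to zero slowly enough, we obtain a choice of $T$ with $c\to c_*$ and $\theta(T)\to1-\lambda$.

\smallskip
$3^\circ$ \emph{Concentration.} Take this $T$, and let $0<\varepsilon<\varepsilon_0$. By \eqref{phi}, the continuous function $\Phi_{c_*}$ is negative on the compact set
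$$\{u\in[\varepsilon,1]:\ |u-u_*|\ge\varepsilon\}.$$
By \eqref{ld}, the probability that $J/M$ lies in this set tends to zero. By \eqref{geom},
$$\mathbb P(J+m>L,\ J\le\varepsilon M)\le\frac{\kappa^L}{1-\kappa}\to0 .$$
So, with probability tending to one, either $J+m\le L$ or $|J/M-u_*|\le\varepsilon$. The first event implies $J\le u_*M/2$ for large $M$, and the second implies $J>u_*M/2$. The lemma follows from $\theta(T)\to1-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $\partial F_r$ is closed, we may assume $0<\lambda<1$. For every $M$, the poset $F_r$ is in the setting of Notation \ref{array} with $N=m=0$. Apply Lemma \ref{peaks} with $\tau=0$, so that $a=0$, and with $L=\lfloor\sqrt M\rfloor$. By \eqref{ratio}, $w_{j+1}/w_j=O(M^{-1/2})$ for $j\le L$. Hence
$$\mathbb P(J=0)\to\lambda,\qquad\mathbb P(J>u_*M/2)\to1-\lambda .$$

Fix a vertex $x$ of rank $k\ge1$. The random path passes through $x$ with probability $d(x)K(x,[T,M])$. We compute this probability on each of the two events.

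\smallskip
$1^\circ$ $J=0$. Formula \eqref{refl} with $(t,j)=(k,0)$ counts the paths with $J=0$ that pass through $[k,0]=(\emptyset;k)$. Since $M/T\to0$, both this number and $b_0$ are $(1+o(1))\binom{T+M}{M}$. So the conditional probability of passing through $x$ tends to $\varphi_0(x)=d(x)\varphi_0(x)$.

\smallskip
$2^\circ$ $J=j>u_*M/2$. For large $M$ the conditional probability is $d(x)K(x,y_j)$, by Remark \ref{cond}. Let $v\in\mathcal N_s$ with $s\ge1$. Since $y_{i+1}$ is a reflection of $y_i$ and $|y_i|=2i$, Proposition \ref{basic} gives
$$p_v(y_j)=p_v(y_s)\prod_{i=s}^{j-1}\Bigl(1-\frac{s}{2i+1}\Bigr)\xrightarrow{j\to\infty}0 .$$
Also $p_v(\Pl)=0$, by Proposition \ref{moments} with $\nu=\delta_0$. So $K(\cdot,y_j)\to\Pl$ by Proposition \ref{basic}, and the conditional probability tends to $d(x)\Pl(x)$.

\smallskip
Thus $K(x,[T,M])\to\lambda\varphi_0(x)+(1-\lambda)\Pl(x)$ for every $x$. The limit is not an extreme point of $\Hh$, because $\varphi_0\ne\Pl$.
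\end{proof}

\section{Proof of the second key theorem}

\begin{theorem}\label{t2}
Let $\nu$ be a probability measure on $[0,1]$, and let $k\ge1$. There is $n_*\ge k$ with the following property. Let $P$ be any $r$-differential poset of height $n_0\ge n_*$, and let $z\in P_{n_0}$. Then $P$ has a finite extension whose top level contains a vertex $z'$ such that
$$|p_v(z')-m_s(\nu)\,p_v(z)|\le\frac1k\,|p_v(z)|\qquad\text{for all }s\le k,\ v\in\mathcal N_s .$$
\end{theorem}

We regard $z$ as a collar of depth $0$, and we extend $P$ only by steps and raisings of the depth. Call the sequence of these operations the \emph{schedule}.

\begin{Prop}\label{chi}
Let $s\le n_0$. For every vertex $y=(1^i;n)$ constructed in this way there is a number $\chi_s(y)$ such that
$$p_v(y)=\chi_s(y)\,p_v(z)\quad\text{for all }v\in\mathcal N_s,\qquad \Bigl(1-\frac s{n_0}\Bigr)^i\le\chi_s(y)\le1 .$$
The numbers $\chi_s(y)$ and $d(y)/d(z)$ depend only on $r,n_0,s,i,n$ and the schedule.
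\end{Prop}

\begin{proof}
We use induction on $n$, starting with $\chi_s(z)=1$. Let $n>n_0$. There are two possibilities for $y$.

If $y$ has type (a), it covers exactly $(1^i;n-1)$ and, when $i>0$, also $(1^{i-1};n-1)$. By part 2) of Proposition \ref{basic}, we take for $\chi_s(y)$ the average of the values at these vertices, weighted by $d$.

Otherwise $y$ appeared when the depth was raised, and it is a reflection of $(1^{i-1};n-2)$. By part 4) of Proposition \ref{basic}, we multiply the value at that vertex by $1-s/(n-1)$, and $d$ is multiplied by $r(n-1)$.

Both operations preserve the stated bounds, and neither involves $P$ or $z$.
\end{proof}

\begin{Not}
For $\tau\in(0,1)$, let $\tau\cdot\nu$ be the image of $\nu$ under multiplication by $\tau$. Call $\nu$ \emph{attainable} if for all large $n_0$ there is a finite schedule, ending with a collar of some depth $m$ at some height $N\ge n_0$, such that as $n_0\to\infty$
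$$m=O(\sqrt N),\qquad \chi_s\bigl((1^m;N)\bigr)\to m_s(\nu)\quad\text{for every }s .$$
\end{Not}

\begin{Lemma}\label{horner}
If $\nu$ is attainable and $\lambda,\tau\in(0,1)$, then $\lambda\delta_1+(1-\lambda)\,\tau\cdot\nu$ is attainable.
\end{Lemma}

\begin{proof}
Run the schedule for $\nu$. Take $a>0$ and $u_*$ from Notation \ref{const}, and put $M:=\lfloor N/a\rfloor$. Then $M\to\infty$ and $m=O(\sqrt M)$. Continue as in Notation \ref{array}, and choose $T$ by Lemma \ref{peaks}. By Proposition \ref{chi}, the distribution of $J$ does not depend on $P$ or $z$, so neither does the choice of $T$.

After the first $2M$ steps make $T-M$ more, without raising the depth. We arrive at a collar of depth $m'=m+M$ at height $N'=N+T+M$. Since $T\sim c_*rM^2$, we have $m'=O(\sqrt{N'})$. The vertex $(1^{m'};N')$ is $[T,M]$.

Iterating the averaging rule in the proof of Proposition \ref{chi}, as in Remark \ref{cond}, gives
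$$\chi_s([T,M])=\mathbb E\,\chi_s(y_J).$$
Apply Lemma \ref{peaks} with $L=\lfloor\sqrt{n_0}\rfloor$, and consider its two events.

\smallskip
$1^\circ$ $J+m\le L$. The vertex $y_J$ carries the word $1^{m+J}$. By Proposition \ref{chi},
$$1\ge\chi_s(y_J)\ge(1-s/n_0)^L\to1 .$$

$2^\circ$ $|J/M-u_*|\le\varepsilon$. The vertex $y_J$ is obtained from $y_0=(1^m;N)$ by $J$ reflections. So, using \eqref{tau},
\begin{align*}
\chi_s(y_J)&=\chi_s(y_0)\prod_{i=0}^{J-1}\Bigl(1-\frac{s}{N+2i+1}\Bigr)\\
&=m_s(\nu)\Bigl(\frac{N}{N+2J}\Bigr)^{s/2}+o(1)=m_s(\nu)\,\tau^s+O(\varepsilon)+o(1).
\end{align*}

The probabilities of these events tend to $\lambda$ and $1-\lambda$. Since $0\le\chi_s\le1$ and $\varepsilon$ is arbitrary,
$$\chi_s([T,M])\to\lambda+(1-\lambda)\,\tau^s\,m_s(\nu).$$
The right side is the $s$-th moment of $\lambda\delta_1+(1-\lambda)\,\tau\cdot\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
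The measure $\delta_1$ is attainable by the empty schedule. Consider a finitely supported probability measure on $(0,1]$ that has an atom at $1$ and at least one other atom. It equals $\lambda\delta_1+(1-\lambda)\,\tau\cdot\nu'$, where $\tau$ is its largest atom below $1$. The measure $\nu'$ is again finitely supported on $(0,1]$ with an atom at $1$, and it has one atom fewer. By Lemma \ref{horner} and induction, all such measures are attainable.

These measures are weakly dense in the probability measures on $[0,1]$. Choose one whose moments of order at most $k$ differ from those of $\nu$ by less than $1/(2k)$. For large $n_0$, run its schedule and take $z'=(1^m;N)$. Then $|\chi_s(z')-m_s(\nu)|\le1/k$ for all $s\le k$. By Proposition \ref{chi}, this is the required inequality, and the bound on $n_0$ does not depend on $P$ or $z$.
\end{proof}

\section{Completion of the proof}

\begin{Not}
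Let $\mathcal P_r$ be the set of isomorphism classes of infinite $r$-differential posets. A basic open set in $\mathcal P_r$ is given by fixing the isomorphism class of $P_0\cup\dots\cup P_n$ for some $n$. There are finitely many classes of each height. By K\"onig's lemma, $\mathcal P_r$ is the inverse limit of these finite sets, so it is a compact metrizable space.

For $P\in\mathcal P_r$, let $\overline E(P)\subseteq\partial P$ be the closure of the set of ergodic measures.
\end{Not}

\begin{theorem}\label{t3}
For every $r\ge1$ there is a dense $G_\delta$ set $\mathcal G_r\subseteq\mathcal P_r$ with the following property. If $P\in\mathcal G_r$, $\varphi\in\overline E(P)$ and $\nu$ is a probability measure on $[0,1]$, then
$$\int_0^1C_\tau\varphi\,d\nu(\tau)\in\overline E(P)\subseteq\partial P .$$
\end{theorem}

\begin{proof}
For a probability measure $\nu$ and $k\ge1$, let $\mathcal O(\nu,k)$ be the set of posets $P$ for which some $n\ge k$ has the following property. For every $z\in P_n$ there is a tip $z'$ with $|z'|\ge n$ such that
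\begin{equation}\label{approx}
|p_v(z')-m_s(\nu)\,p_v(z)|\le\frac1k\,|p_v(z)|\qquad(s\le k,\ v\in\mathcal N_s).
\end{equation}
This set is open, since membership is witnessed by finitely many levels.

We show that it is dense. Take any $r$-differential poset of finite height. By plain steps, extend it to a height $n\ge n_*$, where $n_*$ is given by Theorem \ref{t2}. After two more plain steps, each $z\in P_n$ is joined to a tip by a chain of leaves. By Proposition \ref{tips}, this chain continues to the top level of every further extension. The functions $p_v$ are constant along it.

Now treat the vertices $z\in P_n$ one at a time. Apply Theorem \ref{t2} to the vertex of the current top level that lies on the chain above $z$. Then make two plain steps, and replace the vertex given by the theorem with a tip above it that has the same values $p_v$. This tip satisfies \eqref{approx}. When all $z$ have been treated, continue by plain steps forever. The result lies in $\mathcal O(\nu,k)$.

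Let $\mathcal G_r$ be the intersection of the sets $\mathcal O(\nu,k)$ over all $k$ and all $\nu$ from a countable weakly dense set. By Baire's theorem it is a dense $G_\delta$ set.

Let $P\in\mathcal G_r$, let $\varphi$ be ergodic, and let $\nu$ belong to the countable set. By Remark \ref{standard}, there is a path $(x_n)$ with $K(\cdot,x_n)\to\varphi$. For each $k$, take a level $n_k\ge k$ from the definition of $\mathcal O(\nu,k)$. Let $z'_k$ be a tip that satisfies \eqref{approx} for $z=x_{n_k}$. For every $s$ and $v\in\mathcal N_s$, Propositions \ref{tips} and \ref{moments} give, as $k\to\infty$,
$$p_v(\varphi_{z_k'})=p_v(z_k')\to m_s(\nu)\,p_v(\varphi)=p_v(C_\nu\varphi).$$
By Proposition \ref{basic}, the ergodic measures $\varphi_{z_k'}$ converge to $C_\nu\varphi$. So $C_\nu\varphi\in\overline E(P)$. The general case follows because $C_\nu\varphi$ is continuous in $(\nu,\varphi)$.
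\end{proof}

\begin{Col}\label{c1}
Let $r\ge1$ and $P\in\mathcal G_r$.
\begin{enumerate}
\item The Martin boundary contains the segment joining $\Pl$ to any ergodic measure. Non-ergodic measures are dense in $\overline E(P)$. In particular, the set of ergodic measures is not closed, so $\Hh$ is not a Bauer simplex.
\item The Martin boundary contains an affinely homeomorphic copy of the simplex of all probability measures on $[0,1]$. In particular, it is infinite-dimensional.
\end{enumerate}
\end{Col}

\begin{proof}
1) Apply Theorem \ref{t3} with $\nu=\lambda\delta_1+(1-\lambda)\delta_0$. If $\varphi\ne\Pl$, the interior points of the resulting segment are not ergodic, and they accumulate at both of its ends. An ergodic $\varphi\ne\Pl$ exists: $P$ contains a tip $y$, and $\varphi_y$ vanishes at some vertices, while $\Pl$ does not.

2) Let $y$ be a tip. We claim that for every $s\ge|y|$ there is $v\in\mathcal N_s$ with $p_v(\varphi_y)\ne0$. By Proposition \ref{tips}, the restriction of $\varphi_y$ to $P_s$ is a positive multiple of the indicator $\mathbf 1_x$ of a tip $x$. Let $x^-$ be the lower cover of $x$.

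If the claim fails, then $\mathbf 1_x$ is orthogonal to $\mathcal N_s$. So $\mathbf 1_x=Uf$ for some $f\in\mathbb R^{P_{s-1}}$. Then
$$f(x^-)=\langle f,D\mathbf 1_x\rangle=\|\mathbf 1_x\|^2=1,\qquad 1=\|Uf\|^2=\|Df\|^2+r\|f\|^2 .$$
These two equalities force $f=\mathbf 1_{x^-}$. But $x^-$ has $r+1\ge2$ upper covers, so $Uf\ne\mathbf 1_x$. This proves the claim.

By the claim and Proposition \ref{moments}, the measure $C_\nu\varphi_y$ determines $m_s(\nu)$ for all $s\ge|y|$. These moments determine the restriction of $\nu$ to $(0,1]$, and hence $\nu$ itself. So $\nu\mapsto C_\nu\varphi_y$ is a continuous affine injection of a compact set. By Theorem \ref{t3}, its image lies in $\partial P$.
\end{proof}

\begin{Col}
For every $n$ there is a $1$-differential poset that coincides with the Young--Fibonacci graph up to rank $n$ and has all the properties in Theorem \ref{t3} and Corollary \ref{c1}. The same holds with the Young graph in place of the Young--Fibonacci graph.
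\end{Col}

\begin{proof}
The set $\mathcal G_1$ is dense in $\mathcal P_1$.
\end{proof}

\begin{Rem}
Goodman and Kerov \cite[\S3]{GK} asked whether the flow preserves the Martin boundary of every differential poset. Theorem \ref{t3} shows that for a typical poset the flow, and every average of it, preserves the part $\overline E(P)$ of the boundary. We do not settle their question for an arbitrary poset.
\end{Rem}

\end{document}
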